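\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newenvironment{claim}[1]{\par\vskip2mm\noindent{\bf #1.}\ \em}{\par\vskip2mm}
\newenvironment{pf}{\par\noindent{\it Proof.}\ }{\hfill$\Box$\par\vskip2mm}

\begin{document}

\title{Uniqueness sets for the wave equation in the plane:
Neumann and impedance data on an arbitrary arc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of a compactly supported initial velocity of a
wave in the plane from the record $au+b\,\partial_\nu u$ taken on a curve.
The curve may be short and may cross the source, and the coefficients
$a$, $b$ may vary arbitrarily along it. For Dirichlet data ($b=0$) the
curves on which uniqueness fails were determined by Agranovsky and Quinto.
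We treat all $a$ and $b$: if the record of a nonzero source vanishes on an
arc, then the arc lies on a {\it straight line through the circumcentre} of
the support. In particular every curved arc determines the source, and a
family of arcs fails to do so for Neumann data exactly when it lies on
concurrent lines. The proof rests on two facts. The first locates all the
complex points at which the algebraic continuation of the arc meets a line
joining a point to a farthest point of the support. The second says that
only lines through the circumcentre have their points so located.

\noindent
AMS: 35R30, 35L05, 44A12
\end{abstract}

\section{Introduction}

In photoacoustic tomography one recovers the initial state of a wave from
its record on a set of detectors. A real detector has a directional
response. This is modelled by recording a combination of the wave and its
normal derivative \cite{ZMH}. The purpose of this paper is to decide on
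which curves in the plane such a record determines the source.

We first formulate the problem. Let $f\in L^1(\R^2)$ be real-valued with
compact support $K$. The solution of
$$
\partial_t^2u-\triangle u=0,\qquad u(x,0)=0,\qquad \partial_tu(x,0)=f(x)
$$
is
\begin{equation}\label{poisson}
u(x,t)=\frac1{2\pi}\int_{|x-y|<t}\frac{f(y)}{\sqrt{t^2-|x-y|^2}}\,dy .
\end{equation}
For $f\ne0$ put
$$
R(x)=\max_{y\in K}|x-y| .
$$
The wave is real analytic where $t>R(x)$. The function $R$ has a unique
minimum point $c$, the centre of the smallest disc containing $K$. We call
$c$ the {\it circumcentre} of $K$.

An {\it arc} is the image of an open interval under a $C^1$ embedding into
$\R^2$, and $\nu$ denotes a continuous unit normal along it. Let $\Gamma$
be a union of arcs. On each arc let $a$, $b$ be real functions with no
common zero. No regularity of $a$ and $b$ is assumed.

\vskip2mm
\noindent{\bf Inverse Problem.}
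For which $\Gamma$ does the record $au+b\,\partial_\nu u$ on $\Gamma$
determine $f$?
\vskip2mm

For $b=0$ this is the injectivity problem for the circular Radon transform.
Agranovsky and Quinto \cite{AQ} proved that uniqueness fails exactly for
subsets of a Coxeter system of lines together with a finite set.
Ambartsoumian and Kuchment \cite{AK} studied the same question through the
domain of dependence. The conjecture of \cite{AQ} that the blind
hypersurfaces in higher dimensions are cones is discussed in \cite{A, KK}.

For $b\ne0$ there are inversion formulae for data on a whole closed curve or
surface surrounding the source; see \cite{ZMH} for spheres and \cite{DH} for
convex curves. We know of no description of the uniqueness sets when
$b\ne0$. The proof in \cite{AQ} depends on the fact that a blind curve lies
in the zero set of a harmonic polynomial, and on the geometry of such zero
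sets. That fact is not available once the normal derivative is present.

\subsection{The blind arcs and the uniqueness sets}

\noindent{\bf Definition 1.1.}
We say that $\Gamma$ is {\it blind} to $f\ne0$ if for each $x\in\Gamma$
there is a nonempty open interval $I_x\subset\,]R(x),\infty[$ such that
\begin{equation}\label{blind}
a(x)u(x,t)+b(x)\partial_\nu u(x,t)=0,\qquad t\in I_x .
\end{equation}
If $\Gamma$ is blind to no $f\neq0$, we call it a {\it uniqueness set} for
$(a,b)$.
\vskip2mm

Thus a record over $0<t<T$ is covered as soon as $T>R$ on $\Gamma$. Our
main result is the following.

\begin{claim}{Theorem 1.1}
Let $f\ne0$ and let $a$, $b$ be arbitrary as above. An arc which is blind to
$f$ lies on a straight line through the circumcentre of the support of $f$.
\end{claim}

It gives the complete answer for one arc with constant coefficients, and for
Neumann data on any family of arcs.

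\begin{claim}{Corollary 1.1}
An arc which is not straight is a uniqueness set for every $(a,b)$. If $a$
and $b$ are constant, a straight arc is never a uniqueness set.
\end{claim}

\begin{claim}{Corollary 1.2}
A union of arcs fails to be a uniqueness set for the Neumann data
$\partial_\nu u$ if and only if all the arcs lie on lines through one point.
\end{claim}

We add some comments.

$\bullet$ The case $b=0$ of Corollary 1.1 is due to \cite{AQ}. The results
for the other choices of $(a,b)$ are new to our knowledge.

$\bullet$ The Neumann answer differs from the Dirichlet one. Two lines
meeting at an irrational multiple of $\pi$ form a uniqueness set for
Dirichlet data \cite{AQ}, but not for Neumann data.

$\bullet$ Since $a$ and $b$ are arbitrary, Theorem 1.1 says that the ratio
$\partial_\nu u:u$ cannot be independent of time along a curved arc. Hence a
curved screen scatters every compactly supported pulse, whatever its real
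impedance may be.

$\bullet$ The derivative has to be the normal one. A radial wave is
annihilated by the angular derivative on every curve.

There is also a consequence for cylindrical detectors in any dimension.

\begin{claim}{Corollary 1.3}
Let $n\ge3$, let $\Gamma\subset\R^2$ be an arc which is not straight, and let
$U\subset\R^{n-2}$ be open and nonempty. Let $u$ be the wave in $\R^n$ with
real initial data $(0,f)$, $f\in C_0^\infty(\R^n)$. If
$a(x')u+b(x')\partial_\nu u=0$ for all $(x',x'')\in\Gamma\times U$ and $t>0$,
then $f=0$.
\end{claim}

\subsection{Two steps of the proof}

We shall see that a blind arc contains pieces of algebraic curves. To study
such a curve we restrict its equation to special lines. If $y\in K$ and
$|x-y|=R(x)$, we call
$$
\eta=\frac{x-y}{R(x)}
$$
a {\it farthest direction} at $x$.

\vskip2mm
\noindent{\bf Definition 1.2.}
Let $P$ be a real polynomial of degree $m\ge1$ with leading homogeneous part
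$P_m$. We say that $P$ has the {\it segment property} for $K$ if, for every
$x\in\R^2$ and every farthest direction $\eta$ at $x$,
\begin{equation}\label{segment}
P(x+t\eta)=P_m(\eta)\prod_{i=1}^m(t+d_i)
\quad\text{with some } d_1,\dots,d_m\in[0,R(x)].
\end{equation}

In other words, either $P$ vanishes on the line through $x$ and $y$, or all
its $m$ complex zeros on this line lie on the real segment $[y,x]$.

\begin{claim}{Theorem 1.2}
Let $P$ be a real polynomial which is irreducible over $\C$. If $P$ vanishes
on an arc which is blind to $f$, then $P$ has the segment property for $K$.
\end{claim}

The second step is purely geometric.

\begin{claim}{Theorem 1.3}
Let $K\subset\R^2$ be a compact set with more than one point. Let $P$ be a
real polynomial which is irreducible over $\C$ and has the segment property
for $K$. Then $P$ has degree one and vanishes at the circumcentre of $K$.
\end{claim}

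The moment polynomials of Section 2 and the role of mirror points come from
\cite{AQ}, where the former are attributed to Lin and Pinkus. Behind Theorem
1.2 stand two principles of analytic microlocal analysis. An exterior normal
to the support belongs to the analytic wave front set
\cite[Theorem 8.5.6]{H}, and that set can be detected with Gaussians of any
complex width \cite{Sj}. We give a direct proof by rescaling, which uses
neither result.

The paper is organized as follows. Section 2 reduces the problem to
algebraic curves. Theorems 1.2 and 1.3 are proved in Sections 3 and 4,
respectively. Theorem 1.1 and its corollaries are deduced in Section 5, and
Section 6 lists what remains open. Two auxiliary lemmas are proved in the
Appendix.

\section{Reduction to an algebraic curve}

For $z,w\in\C^2$ we write $z\cdot w=z_1w_1+z_2w_2$ and $z^2=z\cdot z$. Define
$$
Q_k(z)=\int\big((z-y)^2\big)^kf(y)\,dy,\qquad
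F(z,s)=\int e^{s(z-y)^2}f(y)\,dy=\sum_{k=0}^\infty\frac{s^k}{k!}Q_k(z).
$$
The $Q_k$ are real polynomials, $Q_0$ is constant, and
$\triangle Q_k=4k^2Q_{k-1}$ for $k\ge1$. They do not all vanish, since
convolution with a Gaussian is injective.

Let $\Gamma$ be an arc which is blind to $f$. For $t>R(x)$, formula
\eqref{poisson} gives
$$
u(x,t)=\frac1{2\pi}\sum_{k=0}^\infty\binom{2k}{k}4^{-k}t^{-2k-1}Q_k(x),
$$
and the series can be differentiated in $x$. By analyticity in $t$,
condition \eqref{blind} is equivalent to
\begin{equation}\label{moments}
aQ_k+b\,\partial_\nu Q_k=0\quad\text{on }\Gamma,\qquad k=0,1,\dots
\end{equation}
Eliminating $a$ and $b$, we obtain
\begin{equation}\label{wronski}
\nu\cdot(Q_j\nabla Q_k-Q_k\nabla Q_j)=0\quad\text{on }\Gamma
\end{equation}
for all $j$ and $k$.

\begin{claim}{Lemma 2.1}
Every subarc of $\Gamma$ contains a subarc on which some real polynomial,
irreducible over $\C$, vanishes.
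\end{claim}

\begin{pf}
Let $q_0$ be the first nonzero $Q_k$ and let $q_1$, $q_2$ be the next two.
Then $\triangle q_0=0$, $\triangle q_1=c_1q_0$ and $\triangle q_2=c_2q_1$ with
$c_1,c_2>0$. Put $W_j=q_0\nabla q_j-q_j\nabla q_0$. We have $W_1\not\equiv0$,
because $q_1$ is not a constant multiple of $q_0$.

We first find a subarc in the zero set of a nonzero polynomial. By
\eqref{wronski}, $\det(W_1,W_2)=0$ on $\Gamma$. So we may assume that this
determinant vanishes identically. We may also assume that the given subarc
contains a point where $q_0W_1\ne0$.

Near this point put $\rho=q_1/q_0$. Then $\nabla\rho\ne0$, and
$q_2/q_0=g(\rho)$ with an analytic function $g$. The operator
$L=\triangle+2q_0^{-1}\nabla q_0\cdot\nabla$ satisfies $L\rho=c_1$ and
$L(g(\rho))=c_2\rho$. Therefore
$$
g''(\rho)|\nabla\rho|^2+c_1g'(\rho)=c_2\rho .
$$
This excludes $g''\equiv0$. Hence $|\nabla\rho|^2$ is a function of $\rho$ on
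a dense open set, and $(\nabla^2\rho)\nabla\rho$ is parallel to $\nabla\rho$.
The integral curves of $\nabla\rho$ are thus straight. By \eqref{wronski},
$\Gamma$ is locally one of them, so it is locally contained in a line.

Now factor the polynomial over $\R$. One irreducible factor $P$ vanishes on a
smaller subarc. It has only finitely many singular points, so it has a
regular real zero. If $P$ were reducible over $\C$, it would be a constant
multiple of a product of two conjugate polynomials, and all its real zeros
would be singular. Hence $P$ is irreducible over $\C$.
\end{pf}

Let $P$ be as in Theorem 1.2 and put $V=\{z\in\C^2\,|\,P(z)=0\}$. A
polynomial which vanishes on an arc in $V$ vanishes on all of $V$. On the
blind arc, $\nabla P$ is parallel to $\nu$. So one of the following holds.

\vskip1mm
(D) Every $Q_k$ vanishes on $V$. Then $F(z,s)=0$ on $V\times\C$.

(R) Some $B=Q_j$ does not vanish identically on $V$. Then \eqref{wronski}
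gives, with $A=-\nabla P\cdot\nabla B$,
\begin{equation}\label{robin}
A(z)F(z,s)+B(z)\nabla P(z)\cdot\nabla_zF(z,s)=0,\qquad (z,s)\in V\times\C .
\end{equation}

Let $Z$ be the finite set consisting of the singular points of $V$ and, in
case (R), the zeros of $B$ on $V$.

\section{The zeros on a farthest line}

\subsection{Simple zeros}

\begin{claim}{Proposition 3.1}
Let $x\in\R^2$ and $y\in K$ satisfy $|x-y|=R(x)$. Let $t_0\in\C$ be a simple
zero of $t\mapsto P(y+t(x-y))$ with $y+t_0(x-y)\notin Z$. Then $t_0\in[0,1]$.
\end{claim}

The proof needs a lower bound for the Laplace transform
$$
H(\xi)=\int e^{\xi\cdot w}f(w)\,dw,\qquad \xi\in\C^2 .
$$

\begin{claim}{Lemma 3.1}
Let $0\in K$, $\omega_0\in\R^2$ and $|\theta|<\pi/2$. There are sequences
$\lambda_j\to\infty$ and $\xi_j\to e^{i\theta}\omega_0$ such that
$\liminf_{j}\lambda_j^{-1}\log|H(\lambda_j\xi_j)|\ge0$.
\end{claim}

See the Appendix for the proof.

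\vskip2mm
\noindent{\it Proof of Proposition 3.1.}
We translate so that $y=0$. Then
\begin{equation}\label{ball}
|w|^2\le2x\cdot w,\qquad w\in K .
\end{equation}
Suppose that $t_0\notin[0,1]$. Then $t_0^{-1}-1\notin[0,\infty[$. So we can
choose $|\theta|<\pi/2$ with $\re\big(e^{i\theta}(t_0^{-1}-1)\big)<0$. Put
$$
\gamma=\cos\theta,\qquad \sigma_0=e^{i\theta}/t_0,\qquad
\xi_0=-2e^{i\theta}x .
$$
Then $\re\sigma_0<\gamma$. Fix a closed disc $D\subset\{\re\sigma<\gamma\}$
which has $0$ and $\sigma_0$ in its interior. For $\sigma\ne0$, the condition
$\re\sigma<\gamma$ is equivalent to $|1/\sigma-1/(2\gamma)|>1/(2\gamma)$.
Hence there is $\varepsilon>0$ such that
\begin{equation}\label{margin}
\left|\frac1\sigma-\frac1{2\gamma}\right|-\frac1{2\gamma}\ge8\varepsilon,
\qquad\sigma\in\partial D .
\end{equation}

{\bf Step 1. Choice of a base point.}
By \eqref{ball}, for $w\in K$ we have
$$
\re\xi\cdot w\le\re(\xi-\xi_0)\cdot w-\gamma|w|^2
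\le\frac{|\re(\xi-\xi_0)|^2}{4\gamma}.
$$
Define the real quadratic form
$\Phi(v)=|\re v|^2/(4\gamma)+\varepsilon|v|^2$ on $\C^2$. For $\lambda>0$ it
follows that
$$
|H(\lambda\xi)|e^{-\lambda\Phi(\xi-\xi_0)}
\le\|f\|_{L^1}e^{-\lambda\varepsilon|\xi-\xi_0|^2}.
$$
Let $\xi_\lambda$ be a maximum point of the left-hand side. Lemma 3.1 shows
that the maximum is at least $e^{-o(\lambda)}$ along a sequence
$\lambda\to\infty$. From now on $\lambda$ runs through this sequence. Then
$\xi_\lambda\to\xi_0$. We can write
$$
\Phi(\xi_\lambda-\xi_0+v)=\Phi(\xi_\lambda-\xi_0)+\re(Y_\lambda\cdot v)+\Phi(v)
$$
with $Y_\lambda\in\C^2$ and $Y_\lambda\to0$.

{\bf Step 2. Rescaling.}
For $(p,\sigma)\in\C^2\times\C$ define
$$
G_\lambda(p,\sigma)=\frac1{H(\lambda\xi_\lambda)}
\int e^{\lambda\xi_\lambda\cdot w+\sqrt\lambda\,p\cdot(w-Y_\lambda)
+\lambda\sigma(w-Y_\lambda)^2}f(w)\,dw .
$$
This is an entire solution of $\partial_\sigma G_\lambda=\triangle_pG_\lambda$
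with $G_\lambda(0,0)=1$. The maximality of $\xi_\lambda$ gives
\begin{equation}\label{growth}
|G_\lambda(p,0)|\le e^{\Phi(p)},\qquad p\in\C^2 .
\end{equation}

For $\sigma\in\partial D$ choose $\zeta\in\C$ with $|\zeta|=1$ and
$\zeta^2(1/\sigma-1/(2\gamma))>0$. Since $(\re\zeta)^2=(1+\re\zeta^2)/2$,
\eqref{margin} yields
\begin{equation}\label{contour}
\re\frac{\zeta^2}{\sigma}-\frac{(\re\zeta)^2}{\gamma}\ge8\varepsilon .
\end{equation}
In particular $\re(\zeta^2/\sigma)>0$. Evaluating a Gaussian integral under
the integral sign, we find
$$
G_\lambda(p,\sigma)=\frac{\zeta^2}{4\pi\sigma}\int_{\R^2}
e^{-\zeta^2|v|^2/(4\sigma)}G_\lambda(p+\zeta v,0)\,dv .
$$
By \eqref{growth} and \eqref{contour}, the modulus of the integrand is at most
$$
\exp\big(-\varepsilon|v|^2+C|p||v|+C|p|^2\big),
$$
with $C$ independent of $\lambda$ and $\sigma$. So $G_\lambda$ is bounded,
uniformly in $\lambda$, for bounded $p$ and $\sigma\in\partial D$. By the
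maximum principle the same holds for $\sigma\in D$.

A subsequence therefore converges locally uniformly on
$\C^2\times\operatorname{int}D$ to a holomorphic function $G$, with
\begin{equation}\label{limit}
\partial_\sigma G=\triangle_pG,\qquad G(0,0)=1 .
\end{equation}

{\bf Step 3. The limit vanishes at $\sigma=\sigma_0$.}
For $\sigma\ne0$ put
$$
z=z_\lambda(p,\sigma)=Y_\lambda-\frac{\xi_\lambda+p/\sqrt\lambda}{2\sigma}.
$$
The exponent in the definition of $G_\lambda$ equals $\lambda\sigma(w-z)^2$
plus a term independent of $w$. Hence, with one and the same nonzero factor
$N=N_\lambda(p,\sigma)$,
\begin{align*}
N\,F(z,\lambda\sigma)&=G_\lambda(p,\sigma),\\
N\,(\nabla_zF)(z,\lambda\sigma)
&=2\lambda\sigma\big((z-Y_\lambda)G_\lambda
-\lambda^{-1/2}\nabla_pG_\lambda\big)(p,\sigma).
\end{align*}

Fix $p$. We have $z_\lambda(p,\sigma)\to(e^{i\theta}/\sigma)x$ uniformly for
$\sigma$ near $\sigma_0$. By Hurwitz's theorem there are
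$\sigma_\lambda\to\sigma_0$ with $z_\lambda(p,\sigma_\lambda)\in V$, and these
points tend to $z_0=t_0x$.

In case (D) we get $G(p,\sigma_0)=0$ at once. In case (R) we multiply
\eqref{robin} by $N/\lambda$ and pass to the limit. This gives
$$
2\sigma_0\,B(z_0)\,\big(\nabla P(z_0)\cdot z_0\big)\,G(p,\sigma_0)=0 .
$$
Here $B(z_0)\ne0$ because $z_0\notin Z$. Also $\nabla P(z_0)\cdot z_0\ne0$,
because $t_0\ne0$ is a simple zero. So again $G(p,\sigma_0)=0$.

Thus $G(\cdot,\sigma_0)\equiv0$. By the equation in \eqref{limit}, all
$\sigma$-derivatives of $G$ vanish at $\sigma_0$. Hence $G\equiv0$, which
contradicts $G(0,0)=1$.
\hfill$\Box$

\subsection{The remaining zeros: proof of Theorem 1.2}

Proposition 3.1 leaves out the multiple zeros, the zeros in $Z$ and the zeros
at infinity. They are controlled by the following lemma, which is proved in
the Appendix.

\begin{claim}{Lemma 3.2}
Let $x_j\to x$ and $y_j\to y$, where $y_j\in K$ and $|x_j-y_j|=R(x_j)$.
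Assume that the line $\ell_j$ through $x_j$ and $y_j$ differs from the line
$\ell$ through $x$ and $y$. Then for large $j$ the two lines meet at a finite
point, and its distance from $[y,x]$ tends to zero.
\end{claim}

The convex function $R$ is differentiable on a set $X$ of full measure. At
$x\in X$ there is only one farthest point $y(x)$. We denote by $\ell(x)$ the
line through $x$ and $y(x)$.

Let $Z'$ be the union of $Z$ and the points of $V$ at infinity. Consider the
following finitely many curves $\mathcal C$ in the dual projective plane: the
pencil of lines through each point of $Z'$ and, if $m\ge2$, the dual curve of
$V$. Discard finitely many lines, among them $V$ itself if $m=1$. Then each
remaining $\ell\in\mathcal C$ carries a point $e_{\mathcal C}(\ell)$ such that
$$
\ell'\cap\ell\longrightarrow e_{\mathcal C}(\ell)
\quad\text{as }\ell'\to\ell,\ \ell'\in\mathcal C\setminus\{\ell\}.
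$$
For a pencil this is the base point. For the dual curve it is the only point
at which $\ell$ is tangent to $V$. This is the biduality theorem for plane
curves \cite{Fi}.

Call $x\in X$ {\it isolated for} $\mathcal C$ if $\ell(x)\in\mathcal C$ and
$x$ has a neighbourhood in which $\ell(x')\in\mathcal C$ implies
$\ell(x')=\ell(x)$. Since $\R^2$ has a countable base, such points lie on
countably many lines. Remove them from $X$, together with the points $x$ for
which $\ell(x)$ was discarded. The remaining set $X_0$ still has full measure.

Let $x\in X_0$, and let $e$ be a point where $\ell(x)$ meets the projective
closure of $V$. Suppose that $e\in Z'$ or that the intersection at $e$ is
multiple. Then $e=e_{\mathcal C}(\ell(x))$ for one of the curves
$\mathcal C$. There are $x_j\to x$ in $X$ with
$\ell(x_j)\in\mathcal C\setminus\{\ell(x)\}$. We have $y(x_j)\to y(x)$, since
$y(x)$ is the only farthest point. So Lemma 3.2 gives $e\in[y(x),x]$.

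For every other $e$, Proposition 3.1 gives the same conclusion. In particular
no intersection is at infinity, and \eqref{segment} holds for $x\in X_0$.

Finally let $x$ be arbitrary and let $\eta=(x-y)/R(x)$ be a farthest direction
at $x$. For $\delta>0$ the point $y$ is the only farthest point from
$x+\delta\eta$. Approximate $x+\delta\eta$ by points of $X_0$, and then let
$\delta\to0$. The numbers $d_i$ stay bounded, so \eqref{segment} passes to the
limit. This proves Theorem 1.2.

\section{The curve near the circumcentre: proof of Theorem 1.3}

We put the circumcentre at the origin and write $R_0=R(0)>0$. Let
$\Lambda\subset S^1$ be the set of farthest directions at $0$. Since $0$
minimizes $R$, it belongs to the convex hull of $\Lambda$. That is,
\begin{equation}\label{balance}
\max_{\eta\in\Lambda}\omega\cdot\eta\ge0\qquad\text{for all }\omega\in\R^2 .
\end{equation}
If $\eta$ is a farthest direction at $x$ and $\eta'\in\Lambda$, then
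\begin{equation}\label{sandwich}
R_0+x\cdot\eta'\le R(x)\le R_0+x\cdot\eta .
\end{equation}
Indeed $-R_0\eta'\in K$ gives the first inequality, and $|x-R(x)\eta|\le R_0$
gives the second. This has the following consequence.

\vskip1mm
$(*)$ If $x_j\to0$, $x_j/|x_j|\to\omega$, and farthest directions $\eta_j$ at
$x_j$ tend to $\eta$, then $\eta\in\Lambda$ and $\eta$ is a point of $\Lambda$
nearest to $\omega$.
\vskip1mm

If $P(0)\ne0$, then \eqref{segment} gives
$\eta\cdot\nabla P(0)/P(0)=\sum1/d_i>0$ for all $\eta\in\Lambda$. This
contradicts \eqref{balance}. So $P(0)=0$, and it remains to show that $m=1$.

Assume that $m\ge2$. Write $P=P_\mu+\dots+P_m$ with $P_j$ homogeneous of
degree $j$ and $P_\mu\not\equiv0$. A binary form splits into linear factors
over $\C$, so $1\le\mu<m$.

Since $P$ is irreducible, it vanishes identically on no line. Hence
$P_m(\eta)\ne0$ in \eqref{segment}. Writing $S$ for the real zero set of $P$,
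we obtain
\begin{equation}\label{ray}
x+t\eta\notin S\quad\text{for all }t>0
\text{ and all farthest directions }\eta\text{ at }x .
\end{equation}

Define the {\it odd} function $M=P_{\mu+1}/P_\mu$. If $\eta\in\Lambda$ and
$P_\mu(\eta)\ne0$, then exactly $\mu$ of the numbers $d_i$ in \eqref{segment}
at $x=0$ are zero. Therefore
\begin{equation}\label{positive}
M(\eta)=\sum_{d_i>0}\frac1{d_i}>0 .
\end{equation}
In particular $\Lambda\ne S^1$. We shall show that \eqref{positive} is
impossible.

\subsection{Mirror directions and tangent directions}

\begin{claim}{Lemma 4.1}
At almost every point $x$ of a regular arc of $S$, the farthest directions
are two mirror images in the tangent line of $S$ at $x$. They may coincide.
Their common tangential component is the derivative of $R$ with respect to arc
length.
\end{claim}

\begin{pf}
The Lipschitz function $R$ is differentiable along the arc almost everywhere.
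Let $x$ be such a point and let $\eta=(x-y)/R(x)$ be a farthest direction. The
function $R-|\cdot-y|$ is nonnegative and vanishes at $x$. So the tangential
component of $\eta$ equals the derivative of $R$. Thus only $\eta$ and its
mirror image can be farthest directions.

Suppose that $\nabla P(x)\cdot\eta\ne0$ and that $\eta$ is the only farthest
direction. Then farthest directions $\eta_\delta$ at $x-\delta\eta$ tend to
$\eta$ as $\delta\downarrow0$. The values of $P$ at $x-\delta\eta$ and at
$x-\delta\eta+2\delta\eta_\delta$ are
$\mp\delta\,\nabla P(x)\cdot\eta+o(\delta)$. They have opposite signs, which
contradicts \eqref{ray}.
\end{pf}

Near the origin, $S\setminus\{0\}$ is a finite union of regular analytic arcs
ending at $0$, the {\it half-branches}. Each has a tangent direction
$\omega\in S^1$, namely the limit of $x/|x|$ along it, and a Puiseux expansion
\cite{Fi}.

\begin{claim}{Lemma 4.2}
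The tangent direction of a half-branch does not belong to $\Lambda$.
\end{claim}

\begin{pf}
Suppose that it does, and let it be $(1,0)$. The half-branch is not straight.
After a reflection it is therefore of the form
$$
x(t)=(t,h(t)),\qquad h(t)=h_0t^q(1+o(1)),\qquad h'(t)=qh_0t^{q-1}(1+o(1)),
$$
where $t\downarrow0$, $h_0>0$ and $q>1$. Put $r=h(t)/t$. The tangent makes the
angle $\alpha=(q+o(1))r$ with the first axis.

By Lemma 4.1, for almost all $t$ the farthest directions at $x(t)$ have the
angles $\alpha\pm\psi$ with $\psi\ge0$. By $(*)$, $\psi\to0$. The function
$e(t)=R(x(t))-R_0-t$ is locally Lipschitz, and
$$
e'(t)=\frac{\cos\psi}{\cos\alpha}-1 .
$$
Applying \eqref{sandwich} with $\eta'=(1,0)$ and with the direction of angle
$\beta=\alpha+\psi$, we get
$$
0\le e(t)\le t(\cos\beta-1)+tr\sin\beta .
$$
Hence $\tan(\beta/2)\le r$, and $g=\psi/r\geq0$ is bounded. Expanding, we find
$$
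e'(t)=\Big(\frac{q^2-g^2}2+o(1)\Big)r^2,\qquad
e(t)\le\Big(\frac{(q+g)(2-q-g)}2+o(1)\Big)tr^2 .
$$
So $E(t)=e(t)/(h_0^2t^{2q-1})$ satisfies, for almost all small $t$,
\begin{align*}
tE'(t)&\ge\frac{q^2-g^2}2-(2q-1)\frac{(q+g)(2-q-g)}2+o(1)\\
&=(q+g)(q-1)(q-1+g)+o(1)\ \ge\ q(q-1)^2+o(1).
\end{align*}
It follows that $E(t)\to-\infty$ as $t\downarrow0$. This contradicts $e\ge0$.
\end{pf}

\begin{claim}{Lemma 4.3}
Distinct half-branches have distinct tangent directions.
\end{claim}

\begin{pf}
Suppose that two of them have the direction $(1,0)$. They are graphs of
functions $h_-<h_+$ which are $o(t)$. For small $\delta>0$ consider the region
$$
0<x_1<2\delta,\qquad h_-(x_1)<x_2<h_+(x_1),
$$
and take a point in it with $x_1=\delta$. By \eqref{ray}, the ray from this
point in a farthest direction can leave the region only through the side
$x_1=2\delta$. So these directions tend to $(1,0)$ as $\delta\to0$. By $(*)$
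we get $(1,0)\in\Lambda$, contrary to Lemma 4.2.
\end{pf}

\begin{claim}{Proposition 4.1}
The form $P_\mu$ is a product of $\mu$ pairwise independent real linear forms.
Each of its $2\mu$ zeros on $S^1$ is the tangent direction of a half-branch,
and none of them belongs to $\Lambda$.
\end{claim}

\begin{pf}
Choose $\omega\in S^1\setminus\Lambda$ and farthest directions $\eta_j$ at
$\omega/j$. Passing to a subsequence, we have $\eta_j\to\eta\in\Lambda$. By
$(*)$ and \eqref{balance}, $\omega\cdot\eta\ge0$. So $\eta\ne\pm\omega$. The
lines $\ell_j=\omega/j+\R\eta_j$ therefore miss the origin for large $j$, and
they converge to $\ell=\R\eta$.

Let $\mathcal B$ be an irreducible local branch at $0$ of the complex curve
$P=0$, and let $I\ge1$ be its intersection number with $\ell$ at $0$. By
Hurwitz's theorem the complexification of $\ell_j$ meets $\mathcal B$ in $I$
points tending to $0$, counted with multiplicity. These points are different
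from $0$, and they are real by \eqref{segment}.

So $\mathcal B$ has a real Puiseux parametrization, and its real points form
two half-branches. Their directions are equal or opposite. By Lemma 4.3 they
are opposite, so together with $0$ they form a $C^1$ curve. The same lemma
shows that distinct branches have distinct tangent lines.

By Lemma 4.2, neither direction of the tangent line of $\mathcal B$ lies in
$\Lambda$. Thus $\ell$ is transversal to this $C^1$ curve. For large $j$ the
line $\ell_j$ then meets it near $0$ in exactly one point, transversally, and
$\mathcal B$ is nonsingular at that point. Hence $I=1$, so $\mathcal B$ has
multiplicity one.

Up to a constant, $P_\mu$ is the product of the lowest order terms of the
equations of the branches. The assertions follow.
\end{pf}

\subsection{Counting the zeros of $P_{\mu+1}$}

We call the $2\mu$ zeros of $P_\mu$ on $S^1$ the {\it walls}, and the $2\mu$
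open arcs between them the {\it chambers}. By Proposition 4.1 and
\eqref{positive},
\begin{equation}\label{signs}
M>0\ \text{ on }\Lambda,\qquad M<0\ \text{ on }-\Lambda .
\end{equation}
In particular $\Lambda$ and $-\Lambda$ are disjoint.

\begin{claim}{Lemma 4.4}
{\rm(i)} Every chamber contains a point of $\Lambda$.

{\rm(ii)} For every wall $\omega$ there are exactly two points of $\Lambda$
nearest to $\omega$. They are mirror images in the line $\R\omega$.
\end{claim}

\begin{pf}
(i) Let $\omega$ lie in the chamber, and let farthest directions $\eta_j$ at
$\omega/j$ tend to $\eta\in\Lambda$ along a subsequence. Then
$$
j^\mu P\big((\omega+t\eta_j)/j\big)\longrightarrow P_\mu(\omega+t\eta)
$$
locally uniformly in $t\in\C$. The left-hand side has zeros only in
$]-\infty,0]$. By Hurwitz's theorem $P_\mu(\omega+t\eta)\ne0$ for $t\ge0$.
Since $\eta$ is not a wall, it lies in the chamber of $\omega$.

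(ii) Let $x\to0$ along the half-branch with direction $\omega$, through points
at which Lemma 4.1 applies. By $(*)$, a subsequence of the mirror pairs
converges to two points of $\Lambda$ which are nearest to $\omega$ and
symmetric in $\R\omega$. They are distinct, since $\pm\omega\notin\Lambda$. A
circle has at most two points at a given distance from $\omega$.
\end{pf}

Both assertions hold for $-\Lambda$ as well. Put
$\widetilde\Lambda=\Lambda\cup(-\Lambda)$. We exhibit two kinds of zeros of
$P_{\mu+1}$ on $S^1$.

$\bullet$ Each chamber contains a point of $\Lambda$ and a point of
$-\Lambda$. By \eqref{signs}, $P_{\mu+1}$ has a zero in the chamber between
these two points.

$\bullet$ For a wall $\omega$, let $J_\omega$ be the component of
$S^1\setminus\widetilde\Lambda$ containing $\omega$. By Lemma 4.4 (i), its
endpoints lie in the two chambers adjacent to $\omega$. So $P_\mu$ has opposite
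signs there. By Lemma 4.4 (ii), the endpoints both belong to $\Lambda$ or both
belong to $-\Lambda$. So $M$ has the same sign at both. Hence $P_{\mu+1}$ has a
zero in $J_\omega$.

The arcs $J_\omega$ are disjoint, and they contain no zero of the first kind.
So we have found $4\mu$ distinct zeros. A nonzero form of degree $\mu+1$ has at
most $2\mu+2$ zeros on $S^1$. Therefore $\mu=1$.

Now normalize so that $P_1=x_2$, and write
$P_2=p_{11}x_1^2+p_{12}x_1x_2+p_{22}x_2^2$. For a mirror pair
$(\eta_1,\pm\eta_2)$ in $\Lambda$, \eqref{signs} gives
$$
0<M(\eta_1,\eta_2)+M(\eta_1,-\eta_2)=2p_{12}\eta_1 .
$$
By Lemma 4.4 (ii) and \eqref{balance}, the wall $(1,0)$ provides such a pair
with $\eta_1\ge0$. The wall $(-1,0)$ provides one with $\eta_1\le0$. This is a
contradiction, and Theorem 1.3 is proved.

\section{Proof of Theorem 1.1 and its corollaries}

\noindent{\it Proof of Theorem 1.1.}
The support of a nonzero $L^1$ function has more than one point. By Lemma 2.1
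and Theorems 1.2 and 1.3, every subarc of $\Gamma$ contains a subarc lying on a
line through $c$. Hence $\nu\cdot(x-c)=0$ on a dense subset of $\Gamma$, and by
continuity on all of $\Gamma$.

The polar angle about $c$ is therefore constant on each component of
$\Gamma\setminus\{c\}$. If $c\in\Gamma$, the two components lie on the same
line, because $\Gamma$ has a tangent at $c$.
\hfill$\Box$

\vskip2mm
\noindent{\it Proof of Corollary 1.1.}
The first assertion is contained in Theorem 1.1. For the second, let $\Gamma$
lie on the line $x_2=0$ with $\nu=(0,1)$. Take a nonzero
$g\in C_0^\infty(\R^2)$ which is odd in $x_2$, and put $f=b\,\partial_2g-ag$.
Then $f\ne0$, and
$$
(a+b\,\partial_2)f=b^2\partial_2^2g-a^2g
$$
is odd in $x_2$. So $(a+b\,\partial_2)u$ is odd in $x_2$ for all $t$, and it
vanishes on $\Gamma$.
\hfill$\Box$

\vskip2mm
\noindent{\it Proof of Corollary 1.2.}
If all the arcs are blind to one $f$, they lie on lines through its
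circumcentre by Theorem 1.1. Conversely, let all the arcs lie on lines through
a point $c$. Take a nonzero $f\in C_0^\infty(\R^2)$ which is radial about $c$.
Then $u$ is radial about $c$, and $\partial_\nu u=0$ on every line through $c$.
\hfill$\Box$

\vskip2mm
\noindent{\it Proof of Corollary 1.3.}
For $\tau>0$ we have
$$
e^{\tau\triangle}f=\frac1{\sqrt{\pi\tau}}\int_0^\infty
e^{-t^2/(4\tau)}\partial_tu(\cdot,t)\,dt .
$$
So for $s<0$ and $(x',x'')\in\Gamma\times U$,
$$
\int_{\R^{n-2}}e^{s|x''-y''|^2}
\big(a(x')+b(x')\partial_\nu\big)F_{y''}(x',s)\,dy''=0,
$$
where $F_{y''}$ is the function $F$ of Section 2 for the source
$f(\cdot,y'')$. By analyticity this holds for all $x''\in\R^{n-2}$.

Convolution with a Gaussian is injective, so $(a+b\,\partial_\nu)F_{y''}=0$ on
$\Gamma$ for all $y''$ and $s<0$. Expanding in $s$, we see that each
$f(\cdot,y'')$ satisfies \eqref{moments}. By Corollary 1.1 it vanishes.
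\hfill$\Box$

\section{Summary and open problems}

We have shown that an arc on which the record $au+b\,\partial_\nu u$ of a
compactly supported planar wave vanishes lies on a line through the
circumcentre of the source. This determines the uniqueness sets for Neumann
data, and the uniqueness arcs for every constant impedance. The following
questions are not answered here.

$\bullet$ For a given nonconstant impedance, Theorem 1.1 is only a necessary
condition. Which functions $a/b$ on a line admit a source to which the line is
blind? For constant $a,b\ne0$, which systems of concurrent lines are blind?

$\bullet$ In dimensions $n\ge3$ we treat only cylinders. We do not prove the
cone conjecture of \cite{AQ} or its analogue for Neumann data. The rescaling in
Proposition 3.1 does not depend on the dimension, but the count of zeros in
Subsection 4.2 is specific to the circle.

\section{Appendix}

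\subsection{Proof of Lemma 3.1}

Suppose that the assertion is false. Then there are $\delta>0$ and a
neighbourhood of $e^{i\theta}\omega_0$ on which
$|H(\lambda\xi)|\le e^{-\delta\lambda}$ for all large $\lambda$. Put
$\delta'=\delta/\cos\theta$.

For real $\omega$ near $\omega_0$, the function
$\tau\mapsto e^{\delta'\tau}H(\tau\omega)$ is entire of exponential type. It is
bounded on the imaginary axis and on the ray $\arg\tau=\theta$. By the
Phragm\'en--Lindel\"of principle it is bounded for $\re\tau\ge0$. By the
Paley--Wiener theorem, the image of $f\,dw$ under $w\mapsto\omega\cdot w$ is
supported in $]-\infty,-\delta']$. Thus
$$
\int\phi(\omega\cdot w)f(w)\,dw=0
$$
for all such $\omega$ and all smooth $\phi$ vanishing on $]-\infty,-\delta']$.

We conclude as in the local support theorem of Strichartz \cite{St}.
Differentiate in $\omega$, and note that each such $\phi$ is a derivative of
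any prescribed order of another one. This gives
$$
\int w^\alpha\phi(\omega_0\cdot w)f(w)\,dw=0
$$
for every multi-index $\alpha$. Hence $f=0$ almost everywhere on
$\{\omega_0\cdot w>-\delta'\}$. This set is a neighbourhood of $0$, which
contradicts $0\in K$.

\subsection{Proof of Lemma 3.2}

Choose coordinates with $y=0$ and $x=(L,0)$, where $L=R(x)>0$. Write
$y_j=(p,q)$ and $x_j=(p',q')$. The inequalities $|x-y_j|\le L$ and
$|x_j-y|\le|x_j-y_j|$ read
$$
q^2\le p(2L-p),\qquad p(2p'-p)\le q^2-2qq' .
$$
Since $2p'-p=(1+o(1))(2L-p)$, they imply $qq'\le o(1)q^2$.

If $q=0$, then $q'\ne0$ because $\ell_j\ne\ell$, and the lines meet at $y_j$.
If $q\ne0$, then $q'/q\le o(1)$, and the lines meet at $y_j+\tau(x_j-y_j)$ with
$$
0<\tau=\frac1{1-q'/q}\le1+o(1).
$$
In both cases the distance of the intersection point from $[y,x]$ tends to
zero.

\end{document}
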